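\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Oc{\mathcal{O}}
\def\Vc{\mathcal{V}}
\def\BV{\mathrm{BV}}
\def\TV{\mathrm{TV}}
\def\gen{\mathrm{gen}}
\def\bu{\bar{u}}
\def\bg{\bar{g}}
\def\bl{\bar{\lambda}}
\def\eps{\varepsilon}
\def\vs{\varsigma}
\def\Re{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Stabilization of stationary shock waves of systems of balance laws\\ by a feedback law at one boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a hyperbolic system of $n$ balance laws on an interval, and a noncharacteristic steady state containing a Lax shock which satisfies Majda's condition. Neither the shock nor the source is assumed small, and the steady state may be unstable. Under a dissipativity condition on the reflections, we construct a feedback law acting at one end for which every small $\BV$ perturbation gives rise to a global entropy solution converging exponentially to the steady state, shock position included. With non-reflecting boundary conditions the dissipativity condition is automatic and any rate can be reached. As an application, every transonic shock of a polytropic gas in a quasi-one-dimensional nozzle of any shape can be stabilized through the exit pressure.
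\end{abstract}
\tableofcontents

\section{Generalities and previous results}

A system of balance laws in one space dimension reads
\begin{equation}\label{eq:bl}
\partial_t u+\partial_x f(u)=g(x,u),\qquad u(t,x)\in\R^n.
\end{equation}
Such systems describe gas in a nozzle, water in a sloping channel or combustion in a tube \cite{DafBook}. In these examples the regime of interest is often a steady state with a discontinuity: a normal shock, a hydraulic jump, a detonation front.

Since smooth solutions break down, it is natural to work with entropy solutions of bounded variation. For small data they were constructed by Glimm \cite{Glimm}, and later by front tracking \cite{Bressan,Risebro}. The theory has been extended to boundaries \cite{CG}, to weak sources \cite{Liu79,AGG} and, without source, to perturbations of a large shock \cite{Schochet,CST}.

A stationary shock need not be asymptotically stable. Without source it can be translated, and with a source it can be driven away. Liu \cite{Liu82} showed that a transonic shock is stable in the diverging part of a slowly varying nozzle and unstable in the converging part. For stability under piecewise smooth perturbations see \cite{RXX,QWYZ} (divergent nozzles) and \cite{FR} (spectrally stable Riemann shocks). This leads to the following control problem.

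\begin{quote}
Given a steady state of a general system \eqref{eq:bl} containing a shock, can the boundary data be chosen as a function of the current state so that it becomes exponentially stable in the class of entropy solutions?
\end{quote}

The known stabilization results fall into three groups.
\begin{enumerate}
\item For smooth steady states and classical solutions the theory is well developed. See the book \cite{BC}, and \cite{HVDK} for large sources.
\item For constant states and entropy solutions there are results on scalar laws \cite{P13,Blandin}, on scalar laws coupled at the boundary \cite{BCH}, and on genuinely nonlinear $2\times2$ systems with positive speeds and no source \cite{CEGGP}.
\item For shocks, Perrollaz \cite{P18} treats entropy solutions of a scalar law with convex flux. Bastin, Coron, Hayat and Shang treat the Burgers \cite{BCHS1} and Saint-Venant \cite{BCHS2} equations, and Cao, Diagne, Shang and Yu \cite{CDSY} the Aw--Rascle--Zhang model. These last three papers concern one or two equations without source and piecewise $H^2$ solutions, so the perturbation may contain no further shock. See also \cite{AABV} for an interface in a $2\times 2$ sedimentation model.
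\end{enumerate}
We know of no published answer for general systems, even for piecewise smooth solutions. We give a positive answer in $\BV$, in the same sense as \cite{CEGGP}, for any number of equations and for shocks and sources of any size.

\section{Discussion on the problem and on the proofs}

The feedback law of \cite{P18} sees the state only through the mean of $u-\bu$ near the desired position of the shock, $\bu$ being the target. The equation expresses the time derivative of such a mean through undifferentiated values of $u$. Combined with generalized characteristics, this reduces the closed loop to a delay equation, which is stable when the gain is small. We borrow this use of means and characteristics.

To see what a source changes, take
$$\partial_tu+\partial_x(u^2/2)=cu,\qquad \bu(x)=-\operatorname{sgn}(x-\alpha)+c(x-\alpha),\qquad 0<cL<1,$$
on $(0,L)$. A shock placed at $\alpha+\psi$ between the two branches has speed $c\psi$, so $\bu$ is unstable. A control proportional to $\psi$ gives, at first order, $\dot\psi(t)=c\psi(t)-k\psi(t-T)$, where $T$ is the travel time from the boundary. A small gain is useless, and no gain works if $cT\ge1$. On the other hand $S=\int_0^L(u-\bu)dx$ satisfies
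$$\dot S=cS-\big[(u^2-\bu^2)/2\big]_{x=0}^{x=L},$$
with no delay. So the mean should be taken with a weight which accounts for what is still on its way to the shock. For a system, the weights will come from a spectral projection of the linearized problem.

Several difficulties remain.
\begin{enumerate}
\item The linearized problem approximates the solution in a weak norm only. It says nothing about the total variation.
\item The source makes each wave emit waves of the other families at first order. A Glimm functional adds up their absolute values, and in general does not decrease when the source is large.
\item The large shock is almost at rest, hence resonant with the source. It emits waves whenever it is displaced.
\item The feedback has a large gain and also emits waves.
\end{enumerate}
Our main estimate, Proposition~\ref{prop:damp}, says that the last three effects are of lower order: they are controlled by $\|u-\bu\|_{L^1}$ and a small fraction of the total variation. For the feedback, this follows by differentiating a mean as in \cite{P18}. For the source we differentiate another mean, whose weight is transported by the generalized characteristics of one family. This exhibits cancellations between the emitted waves, however fast the weight oscillates.

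Section~\ref{sec:main} states the results. Section~\ref{sec:entropy} defines the solutions and solves the Riemann problems we need. Section~\ref{sec:exist} constructs solutions on a fixed time interval, and Section~\ref{sec:char} proves the main estimate. The theorems are proved in Section~\ref{sec:stab}, using a linear result established in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\begin{defi}\label{def:hyp}
The following data are fixed throughout. The maps $f$ and $g$ are smooth and $0<\alpha<L$. The steady state $\bu$ equals $\bu_-$ on $(0,\alpha)$ and $\bu_+$ on $(\alpha,L)$. Here $\bu_\pm$ are smooth solutions of $\partial_xf(u)=g(x,u)$ on the closed intervals, continued slightly past $\alpha$. We write $[\,\cdot\,]$ for the jump at $\alpha$ (right minus left), and
$$A=Df(\bu),\qquad B=D_ug(x,\bu),\qquad \bg=g(x,\bu).$$
\begin{itemize}
\item[(H1)] Near the range of $\bu_-$, and near that of $\bu_+$, $Df$ is diagonalizable with real nonzero eigenvalues $\lambda_1\le\dots\le\lambda_n$ of constant multiplicities. Each characteristic family is either simple and genuinely nonlinear, or linearly degenerate.
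\item[(H2)] (Lax shock.) $[f(\bu)]=0$ and, for some $p$, $A$ has $p-1$ negative eigenvalues on the left of $\alpha$ and $p$ on the right.
\item[(H3)] (Majda's condition \cite{Majda}.) $\R^n$ is the direct sum of $\R[\bu]$, of the eigenspaces of $A(\alpha^-)$ with negative eigenvalue, and of those of $A(\alpha^+)$ with positive eigenvalue.
\item[(H4)] The smooth maps $b_0$ and $b_L$, with values in $\R^{n-p+1}$ and $\R^p$, vanish at $\bu(0)$ and $\bu(L)$ respectively. Their differentials $Db_0$, $Db_L$ at these points are invertible on the sum of the eigenspaces whose speeds point into $(0,L)$.
\end{itemize}
\end{defi}

\begin{defi}\label{def:R}
A \emph{mode} is the choice of a side of the shock and of an index in $\{1,\dots,n\}$. A family is always attached to one side. For each of the $2n$ modes $k$, let $\bl_k(x)=\lambda_k(\bu(x))$, let $\vs_k$ be its sign, and let $r_k(x)$, $l_k(x)$ be smooth dual right and left eigenvectors of $A$. We require $D\lambda_k\,r_k>0$ in the genuinely nonlinear case, and
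\begin{equation}\label{eq:norm}
l_i\big((\bl_jr_j)'-Br_j\big)=0\qquad\text{if $i$ and $j$ belong to the same family.}
\end{equation}
This is achieved by solving a linear differential equation for a change of basis in each eigenspace. It means that, for the system $\partial_tv+\partial_x(Av)=Bv$, the equation for $y_i=l_iv$ contains no undifferentiated $y_j$ of the same family.

We call $0$, $\alpha$ and $L$ the \emph{walls}. The mode $k$ enters its side at a wall $x_k^{in}$ and exits at a wall $x_k^{out}$, after the time $T_k=\int_{x_k^{in}}^{x_k^{out}}dx/\bl_k$. By (H3) and (H4), the relations
\begin{equation}\label{eq:rel}
Db_0\,v(0)=0,\qquad Db_L\,v(L)=0,\qquad [Av]\in\R[\bu]
\end{equation}
are equivalent to $y_k(x_k^{in})=\sum_jR_{kj}\,y_j(x_j^{out})$ for a $2n\times2n$ matrix $R$. We set
$$\varrho(\omega):=\text{spectral radius of }\big(|R_{kj}|e^{\omega T_j}\big)_{k,j}.$$
\end{defi}

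The boundary conditions are \emph{non-reflecting} if $Db_0$ and $Db_L$ vanish on the exiting eigenvectors. One can always make this choice, by prescribing the entering components $l_k(u-\bu)$. Then $R_{kj}\ne0$ only if $j$ exits and $k$ enters at $\alpha$. The matrix above is then nilpotent, so $\varrho(\omega)=0$ for all $\omega$.

\begin{defi}
For $K\in C_c^\infty((0,L);\R^{(n+1)\times n})$ we define the observation
$$\Oc(u)=(\Oc_0(u),\Oc_L(u)):=\int_0^LK(x)(u(x)-\bu(x))\,dx\in\R^{n-p+1}\times\R^p.$$
The distance to $\bu$ of a state $u$ whose large shock is at $\beta$ is
$$N(u):=|\beta-\alpha|+\|u-\bu_-\|_{\BV(0,\beta)}+\|u-\bu_+\|_{\BV(\beta,L)},$$
where $\|\cdot\|_{\BV}=\|\cdot\|_{L^1}+\TV$. When this quantity is small, $\beta$ is determined by $u$.
\end{defi}

The closed loop system is
\begin{equation}\label{eq:closed}
\begin{cases}
\partial_tu+\partial_xf(u)=g(x,u),\\
b_0(u(t,0^+))=\Oc_0(u(t)),\qquad b_L(u(t,L^-))=\Oc_L(u(t)),\\
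u(0,\cdot)=u_0.
\end{cases}
\end{equation}

\begin{theo}\label{thm:main}
Assume {\rm(H1)--(H4)} and let $\omega>0$ satisfy $\varrho(\omega)<1$. There are a kernel $K$ with $\Oc_0\equiv0$ and constants $C,\delta_0>0$ such that, whenever $N(u_0)\le\delta_0$, the system \eqref{eq:closed} has a global entropy solution satisfying
\begin{equation}\label{eq:decay}
\forall t\ge0,\qquad N(u(t))\le Ce^{-\omega t}N(u_0).
\end{equation}
The same holds, with another kernel, with $\Oc_L\equiv0$. For non-reflecting boundary conditions every $\omega>0$ is allowed.
\end{theo}

Our second result concerns a fully reflecting boundary condition. A polytropic gas in a nozzle of smooth section $a(x)>0$ obeys
\begin{equation}\label{eq:nozzle}
\partial_t\begin{pmatrix}a\rho\\ a\rho v\\ aE\end{pmatrix}+\partial_x\begin{pmatrix}a\rho v\\ a(\rho v^2+P)\\ a(E+P)v\end{pmatrix}=\begin{pmatrix}0\\ a'P\\0\end{pmatrix},\qquad E=\frac{\rho v^2}2+\frac P{\gamma-1},
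\end{equation}
with $\gamma>1$ and sound speed $c=\sqrt{\gamma P/\rho}$. The Euler flux is homogeneous of degree one, so this has the form \eqref{eq:bl} with $u=a(\rho,\rho v,E)$.

\begin{theo}\label{thm:nozzle}
Let $\bu$ be any steady solution of \eqref{eq:nozzle} with one shock, at $\alpha$, such that $v>c$ on $[0,\alpha^-]$ and $0<v<c$ on $[\alpha^+,L]$. There are $\omega>0$ and $K\in C_c^\infty((0,L);\R^3)$ such that the conclusion of Theorem~\ref{thm:main} holds for the boundary conditions
$$u(t,0^+)=\bu(0),\qquad P(t,L^-)=\bar P(L)+\int_0^LK\cdot(u(t)-\bu)\,dx.$$
\end{theo}

\begin{rema}\label{rem:main}\leavevmode
\begin{itemize}
\item No compatibility condition is imposed on $u_0$. When $p=1$ the control at $x=L$ is a single scalar.
\item Theorem~\ref{thm:nozzle} assumes nothing on the sign or the size of $a'$. It covers the unstable shocks of converging nozzles.
\item Multiple eigenvalues are allowed in (H1), so Theorem~\ref{thm:main} also applies to standing detonations of a reacting polytropic gas which are subsonic on $[\alpha^+,L]$. Condition (H3) is checked at the end of Section~\ref{sec:stab}.
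\item The result is local. As in \cite{CEGGP}, we do not claim uniqueness of entropy solutions. Estimate \eqref{eq:decay} is proved for every solution produced by the front tracking construction of Sections~\ref{sec:exist} and~\ref{sec:stab}.
\end{itemize}
\end{rema}

From now on we fix $\omega<\omega'<\omega''$ with $\varrho(\omega'')<1$. Constants $C$ and $O(\cdot)$ depend only on the data of Definition~\ref{def:hyp}, on these rates and on $K$.

\section{Entropy solutions and boundary conditions}\label{sec:entropy}

\begin{defi}
An \emph{entropy solution} of \eqref{eq:closed} on $[0,T]$ is a Lipschitz map $u:[0,T]\to L^1(0,L)$, with $\sup_tN(u(t))$ small and a Lipschitz shock position $\beta(t)$, such that:
\begin{itemize}
\item \eqref{eq:bl} holds in distributions on $(0,T)\times(0,L)$, $u(0)=u_0$, and the boundary conditions hold for almost every $t$;
\item if the system has an entropy pair $(\eta,q)$ with $D^2\eta>0$, which we fix once and for all, then $\partial_t\eta(u)+\partial_xq(u)\le D\eta(u)g(x,u)$ on each side of $\beta$.
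\end{itemize}
A state is \emph{compatible} if it satisfies the boundary conditions of \eqref{eq:closed}, and its jump at $\beta$ satisfies the Rankine--Hugoniot relation with some speed.
\end{defi}

By (H2), the large shock of an entropy solution satisfies Lax's inequalities. The state $u(t)$ is compatible for almost every $t$.

Following Liu \cite{Liu79}, we use steady solutions as coordinates. For small $z\in\R^n$ let $U_\pm(\cdot,z)$ solve $\partial_xf(U)=g(x,U)$ with $U_\pm(\alpha,z)=\bu_\pm(\alpha)+z$. We drop the subscript, and write a state as $u(x)=U(x,z(x))$ on each side of $\beta$. Then
\begin{equation}\label{eq:equiv}
m(u):=\|u-\bu\|_{L^1}\asymp\|z\|_{L^1}+|\beta-\alpha|,\qquad N(u)\asymp m(u)+\TV z,\qquad \|z\|_\infty\le CN(u),
\end{equation}
where $\TV z$ does not count the jump at $\beta$. The matrix $Z(x)=D_zU(x,0)$ is invertible and $(AZ)'=BZ$. We set
$$\ell_k=l_kZ,\qquad e_k=Z^{-1}r_k,\qquad \Gamma_{ij}=\ell_i'e_j=-\ell_ie_j',$$
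for $i,j$ on the same side. Writing $v=Zz$ and $y_k=l_kv$, we find
\begin{equation}\label{eq:diag}
l_i\big((Av)'-Bv\big)=\bl_i\Big(y_i'-\sum_j\Gamma_{ij}y_j\Big).
\end{equation}
So \eqref{eq:norm} says that $\Gamma_{ij}=0$ when $i$ and $j$ are in the same family.

A \emph{wave with parameter $\xi$} is a pair $(z_l,z_r)$ such that $U(\xi,z_l)$ is joined to $U(\xi,z_r)$ by one small Lax shock, rarefaction or contact discontinuity of $\partial_tu+\partial_xf(u)=0$. Its \emph{strength} is the vector $\sigma$ with $\sigma_k=\ell_k(\xi)(z_r-z_l)$ for $k$ in its family, and $\sigma_k=0$ otherwise. We recall the classical facts on these waves \cite[Chapters 5 and 7]{Bressan}; for multiple eigenvalues see \cite[Chapters 3 and 4]{Serre}.

\begin{lemm}\label{lem:lax}
In each family, $z_r$ is a $C^2$ function of $(\xi,\sigma,z_l)$ with Lipschitz second derivatives, and
\begin{equation}\label{eq:wave}
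z_r-z_l=\sum_k\sigma_ke_k(\xi)+O\big((|z_l|+|\sigma|)|\sigma|\big).
\end{equation}
Two small states are joined by a unique sequence of small waves with parameter $\xi$, one in each family, in increasing order of speed. If the states are also joined by two adjacent waves $\sigma,\sigma'$, the strengths $\tilde\sigma\in\R^n$ of this sequence satisfy
$$|\tilde\sigma-\sigma-\sigma'|\le C|\sigma||\sigma'|.$$
For two rarefactions, or two contact discontinuities, of the same family, $\tilde\sigma=\sigma+\sigma'$.
\end{lemm}

The source acts through changes of parameter.

\begin{lemm}\label{lem:interface}
Consider a wave $(z_l,z_r)$ of strength $\sigma$, whose speed has sign $\vs$ and whose parameter is $x_*-\vs\eps/2$. Decompose it anew, using the parameter $x_*-\eps/2$ for negative speeds and $x_*+\eps/2$ for positive speeds. The new strengths are
$$\tilde\sigma_i=\sigma_i+\vs\eps\sum_j\Gamma_{ij}(x_*)\sigma_j+O\big(\eps|\sigma|(\eps+|z_l|+|\sigma|)\big).$$
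\end{lemm}
\begin{proof}
By the implicit function theorem, $\tilde\sigma-\sigma$ is a function of $(\eps,\sigma,z_l)$ with Lipschitz second derivatives. It vanishes if $\eps=0$ or $\sigma=0$. Its mixed derivative in $(\eps,\sigma)$ at the origin is read from \eqref{eq:wave} and
$e_j(x_*-\vs\eps/2)=e_j(x_*+\vs\eps/2)+\vs\eps\sum_i\Gamma_{ij}e_i(x_*)+O(\eps^2)$.
\end{proof}

At the walls we use two parameters: a control value $h=(h_0,h_L)$ and a position $\beta_*$. Let $z_\pm$ be the traces at the large shock, $u_\pm=U_\pm(\beta_*,z_\pm)$, and
\begin{gather*}
\Theta_0=b_0(U(0,z(0^+)))-h_0,\qquad \Theta_L=b_L(U(L,z(L^-)))-h_L,\\
s=\frac{[\bu]\cdot(f(u_+)-f(u_-))}{[\bu]\cdot(u_+-u_-)},\qquad \Theta_\alpha=f(u_+)-f(u_-)-s(u_+-u_-)\in[\bu]^\perp.
\end{gather*}
We call $\Theta$ the \emph{defect} of the wall. The wall $\alpha$ now stands for the moving shock.

\begin{lemm}\label{lem:wall}
Suppose that the states $z$, the parameters $h$ and $\beta_*-\alpha$, and the distances from the wave parameters $\xi$ to the wall under consideration are at most $d$, with $d$ small.
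\begin{itemize}
\item Any small value of the defect is obtained by emitting a unique small set of entering waves. Their strengths are at most $C$ times the change of the defect.
\item If an exiting wave $\sigma$ reaches the wall and the former defect is restored, the emitted strengths are
$\tilde\sigma_k=\vs_k\sum_jR_{kj}\vs_j\sigma_j+O(d|\sigma|)$.
\end{itemize}
\end{lemm}
\begin{proof}
With $v=Zz$, the differentials of the defects at the origin with respect to the traces are $Db_0v(0)$, $Db_Lv(L)$ and the projection of $[Av]$ on $[\bu]^\perp$. By (H3) and (H4) they are invertible on the entering directions, so the implicit function theorem gives the first point. When a wave $\sigma$ reaches or leaves a wall, the trace of $z$ changes by $-\sum_k\vs_k\sigma_ke_k+O(d|\sigma|)$. If the defect is restored, the total change of the traces satisfies \eqref{eq:rel} up to $O(d|\sigma|)$. This is the second point.
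\end{proof}

\section{Existence}\label{sec:exist}

In this section and the next, $K$ is arbitrary. We set $\tau=\frac14\min_kT_k$.

\begin{prop}\label{prop:exist}
There is $\delta_1>0$ such that, if $\delta:=N(u_0)\le\delta_1$, the system \eqref{eq:closed} has an entropy solution on $[0,\tau]$ with
$$N(u(t))\le C\delta,\qquad |\dot\beta|\le C\delta,\qquad \|u(t)-u(t')\|_{L^1}\le C\delta|t-t'|.$$
\end{prop}

If $\delta=0$ we take $u=\bu$. Otherwise we use front tracking, with generations and non-physical fronts as in \cite{Bressan,Risebro}, and with the source acting on a grid as in \cite{AGG}. The large shock ignores the grid: its parameter is updated at discrete times, together with the control. This is how we handle the resonance.

Cut $(0,L)$ into cells of length $\eps\le\delta^2$, separated by \emph{interfaces}, and fix an integer $G$ with $2^{-G}\le\eps$. The approximate solution is $u^\eps=U(x,z^\eps)$, where $z^\eps$ is piecewise constant. It jumps across a polygonal curve $\beta^\eps$ of speed $s$, and across straight fronts of two kinds.
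\begin{itemize}
\item A \emph{physical} front is a wave whose parameter is the midpoint of its cell. It moves with the Rankine--Hugoniot speed or, for a rarefaction, with the characteristic speed of its right state, both computed with this parameter. It has a generation in $\{0,\dots,G\}$.
\item A \emph{non-physical} front is an arbitrary jump, of strength $|z_r-z_l|$ and generation $G+1$. These fronts form a last family, with a fixed speed larger than all $|\lambda_k|$.
\end{itemize}

At $t=0$ we sample $z_0$ on a partition of each side of mesh at most $\eps$, keeping its one-sided limits at the walls and placing the jumps off the interfaces. We put $\beta^\eps(0)=\beta_*=\beta(0)$ and $h=\Oc(u^\eps(0))$. We solve all Riemann problems and make the three defects zero. The resulting fronts have generation $0$. Afterwards four kinds of \emph{events} occur.
\begin{itemize}
\item[(E1)] Two fronts meet. If both generations are less than $G$, we solve the Riemann problem. An outgoing wave of an incoming family is a single front and inherits the generation (the smaller one if the two fronts are of the same family). The other waves get the larger generation plus one. In all other cases the physical fronts go on with the same strengths, added if their family is the same, and the remaining jump becomes one non-physical front.
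\item[(E2)] A physical front reaches an interface. If its generation is less than $G$ we apply Lemma~\ref{lem:interface}: it goes on as a single front, and the other waves get the next generation. Otherwise it goes on with the same strength, and the remaining jump, of size $O(\eps|\sigma|)$, becomes a non-physical front.
\item[(E3)] A front reaches a wall. If its generation is less than $G$, we restore the defect by waves of the next generation. Otherwise it is deleted and nothing is emitted.
\item[(E4)] At times multiple of $\eps$ we reset $h=\Oc(u^\eps(t))$ and $\beta_*=\beta^\eps(t)$. We restore the former defects by waves of generation $0$.
\end{itemize}
A rarefaction which does not continue an incoming front is split into a fan of fronts of strength at most $\eps$. As usual, we perturb the speeds so that two events never occur at the same point. We take the sum of the absolute values of all these perturbations less than $\eps$.

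\begin{lemm}\label{lem:bounds}
If $\delta_1$ is small, the scheme is defined on $[0,\tau]$ and has finitely many events. It satisfies the bounds of Proposition~\ref{prop:exist}, and $\sum_{\rm fronts}2^{\gen}|\sigma|\le C\delta$ at each time. Moreover
\begin{equation}\label{eq:activity}
\sum_{\rm(E1)}|\sigma||\sigma'|\le C\delta^2,\qquad
\sum_{\rm(E2)}2^{\gen}\eps|\sigma|+\sum_{\rm(E3)}2^{\gen}|\sigma|+\sum_{\rm(E4)}\big(|\Delta h|+|\Delta\beta_*|\big)\le C\delta.
\end{equation}
The sums involve incoming fronts, and the first one only approaching pairs.
\end{lemm}

Here two fronts of the same side are \emph{approaching} if the left one is in a faster family, or if they are in the same genuinely nonlinear family and one is a shock.

\begin{proof}\leavevmode
\begin{itemize}
\item To a front $F$ located at $x$ we give the weight
$$\langle F\rangle=2^{\gen F}\,\pi(x)\,(1+\kappa d(x))\,|\sigma|.$$
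Here $d(x)\in[0,\eps]$ is the distance from $F$ to the end of the cell behind it. The smooth function $\pi$ depends on the side and on the direction of $F$. It has values in $[1,\pi_0]$, equals $1$ near the wall behind $F$, and equals $\pi_0$ near the wall ahead. Let
$$V=\sum\langle F\rangle,\qquad Q=\sum_{\rm approaching}\langle F\rangle\langle F'\rangle,\qquad \Upsilon=V+C_*Q.$$
We choose $\pi_0$, $\kappa$, $C_*$ large in this order, then $\delta_1$ small, so that $\kappa\eps\le1$. We argue as long as $\Upsilon+m(u^\eps)$ stays below a small threshold, for which in particular $C_*V\le\frac12$.

\item At (E1), a new generation is at most $\gen F+\gen F'+1$. For an approaching pair, Lemma~\ref{lem:lax} therefore gives Glimm's inequalities
$$\Delta V\le C\langle F\rangle\langle F'\rangle,\qquad \Delta Q\le-(1-CV)\langle F\rangle\langle F'\rangle\le-\tfrac12\langle F\rangle\langle F'\rangle,$$
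and $\Upsilon$ decreases. Other pairs merge without increasing $V$ or $Q$.

At (E2), the factor $1+\kappa d$ falls from $1+\kappa\eps$ to $1$. This removes at least $2D$ from $V$, with $D=\kappa\eps\langle F\rangle/4$. The weight created is at most $C\pi_0\eps\langle F\rangle\le D$. At (E3), the weight $2D=\langle F\rangle$ is removed and at most $C\langle F\rangle/\pi_0\le D$ is created. In both cases $\Delta V\le-D$ and $\Delta Q\le DV$, so $\Delta\Upsilon\le-D/2$.

At (E4), the weight created is at most $C(|\Delta h|+|\Delta\beta_*|)$. Between events, $\dot V\le CV$ and $\dot Q\le CQ$.

\item Let $Y(t)=\eps+\sup_{[0,t]}(\Upsilon+m(u^\eps))$. By \eqref{eq:equiv}, $|z^\eps|+|\beta_*-\alpha|+|h|\le CY$, hence $|\dot\beta^\eps|\le CY$. So $u^\eps$ is Lipschitz in time with values in $L^1$, with constant $CY$. The sum of $|\Delta h|+|\Delta\beta_*|$ up to time $t$ is then at most $C\int_0^tY$. We obtain
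$$Y(t)\le C\delta+C\int_0^tY,$$
so $Y\le C\delta$ and the threshold is never reached.

The total increase of $\Upsilon$ is $O(\delta)$, hence so is its total decrease. This is the second bound of \eqref{eq:activity}. The total increase of $Q$ is then $O(\delta^2)$, which gives the first bound.

\item It remains to count the events. Follow each front through the events which it survives; when two fronts merge, continue one of lowest generation. Family and generation are constant along such a line. Two lines meet at most once. A line meets each interface at most once, and stops if it reaches a wall. There are finitely many lines of generation $0$, and those of generation $j+1$ are born at events involving only lines of generation at most $j$. By induction there are finitely many lines and events.\qedhere
\end{itemize}
\end{proof}

We call \emph{size} of an event the corresponding term of \eqref{eq:activity}, without the factor $2^{\gen}$. A merger of non-approaching fronts has size $0$. At an event, the sum of the $|\sigma|$ in any family increases by at most $C$ times the size. In a physical family, the sum of the $\sigma$ changes by at most $C$ times the size.

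\begin{lemm}\label{lem:cross}
Let $x=\chi(t)$ be a polygonal curve. Consider a family whose fronts are all faster than $\chi$, or all slower, where they meet it. The sum of $|\sigma|$ over the fronts of this family arriving at $\chi$, or leaving it, is at most $C\delta$. Moreover every rarefaction front has strength at most $C\eps$.
\end{lemm}
\begin{proof}\leavevmode
\begin{itemize}
\item Say that the fronts are faster. Their total strength on the left of $\chi$ is initially $O(\delta)$. It loses each arriving front, and gains at most $C\delta$ in all from the events. This bounds the arriving fronts. At each point of $\chi$, the leaving strength exceeds the arriving strength by at most $C$ times the size of the event there, if there is one.
\item Follow a rarefaction front back to its birth, where its strength is at most $\eps$. When two rarefactions merge, follow the left one. The strength is multiplied by at most $1+C\eps$ at each interface, and by at most $1+C|\sigma'|$ on crossing a front $\sigma'$ of another family. By the first point the product of these factors is bounded. Meeting a shock of the same family does not increase the strength. Finally, a rarefaction can catch up with another only if the strength of the latter is at most $C$ times the perturbations of their speeds. Such mergers add at most $C\eps$ in all.\qedhere
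\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
By Lemma~\ref{lem:bounds}, the non-physical fronts present at any time have total strength $O(2^{-G}\delta)$, and so do all the deleted fronts. The defects change only at deletions, so they are $O(\eps)$. Also $|h-\Oc(u^\eps)|+|\beta_*-\beta^\eps|\le C\eps$.

Between fronts, $u^\eps$ is an exact steady solution. At a physical front, the Rankine--Hugoniot relation and the entropy inequality hold up to $C\eps|\sigma|$, because the parameter is within $\eps$ of the position and rarefactions have strength $O(\eps)$. At $\beta^\eps$ the Rankine--Hugoniot relation holds up to $C\eps$. Hence
\begin{equation}\label{eq:residual}
\partial_tu^\eps+\partial_xf(u^\eps)-g(x,u^\eps)\ \text{ is, for a.e. $t$, a measure in $x$ of mass at most } C\eps.
\end{equation}
By Helly's theorem, a subsequence of $(u^\eps,\beta^\eps)$ converges in $C([0,\tau];L^1\times\R)$. The limit satisfies the equation, the entropy inequality and the announced bounds.

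The traces of $z^\eps$ at the walls and the speed $s$ change only at (E3) and (E4). By \eqref{eq:activity}, their total variation in time is at most $C\delta$. So we may assume that $u^\eps(\cdot,0^+)$ converges almost everywhere to some $u^0$, and then $b_0(u^0)=\Oc_0(u)$. Testing \eqref{eq:residual} with functions which do not vanish at $x=0$ gives $f(u^0(t))=f(u(t,0^+))$ almost everywhere. Since $f$ is injective near $\bu(0)$, the boundary condition holds. The point $x=L$ is treated in the same way.
\end{proof}

\section{Generalized characteristics and the boundary}\label{sec:char}

Let $\mathsf M=(|R_{kj}|e^{\omega''T_j})_{k,j}$. Since $\varrho(\omega'')<1$, the row vector $\mu=(1,\dots,1)\sum_{\nu\ge0}\mathsf M^\nu$ is positive and $\mu\mathsf M\le\mu$. Hence the weights $w_k(x)=\mu_k\exp(-\omega''\int_{x_k^{in}}^xdx'/\bl_k)$ satisfy
\begin{equation}\label{eq:weights}
\bl_kw_k'=-\omega''w_k,\qquad \sum_k|R_{kj}|\,w_k(x_k^{in})\le w_j(x_j^{out}).
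\end{equation}
In the spirit of \cite{CEGGP}, we measure the variation of a state by
$$\Vc(u)=\sum_k\int w_k\,d|\ell_k\partial_xz|\asymp\TV z,$$
each integral being taken over the open side of the mode.

\begin{prop}\label{prop:damp}
Let $u_0$ be compatible and let $u$ be a solution given by the proof of Proposition~\ref{prop:exist}. For $T\in[\tau/2,\tau]$ and $m_T=\sup_{[0,T]}m(u(t))$ we have
$$\Vc(u(T))\le e^{-\omega''T}\Vc(u_0)+C\delta^2+C\sqrt{\delta\,m_T}.$$
\end{prop}

The proof is by duality. It uses the approximate conservation of signed waves between characteristics, an idea due to Glimm and Lax \cite{GL}; see also \cite{Daf77}.

Fix $T$. After a further extraction, $z^\eps(T,\cdot)\to z(T,\cdot)$ outside a countable set. We add to this set the jumps of $z(T,\cdot)$ and the positions at time $T$ of the fronts of all the $z^\eps$. For each mode take a step function $\Phi_k$ with $|\Phi_k|\le w_k$, compactly supported in the open side of $k$ at time $T$, and with no jump in this set. The supremum of $\sum_k\int\Phi_k\,\ell_k\partial_xz(T)$ over such functions is $\Vc(u(T))$.

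We also fix a small number $r\ge C_0\delta$, where $C_0\ge1$ is such that $|\beta^\eps-\alpha|<C_0\delta$. The constants $C$ below do not depend on $\Phi$ or $r$. We write $o(1)$ for quantities which tend to $0$ with $\eps$ when $\delta$, $\Phi$ and $r$ are fixed.

\begin{defi}
The \emph{$k$-characteristic} from a point $\mathsf P$ of the side of $k$ is the following forward path. It follows a front of the family of $k$ whenever there is one to follow, the leftmost if several leave the same point. Otherwise it moves with speed $\lambda_k(U(\xi,z^\eps))$, where $\xi$ is the midpoint of the cell. It stops at time $T$ or at the exit wall.
\end{defi}

This path crosses the interfaces and the other families transversally. So it is polygonal, and its endpoint is a piecewise affine function of $\mathsf P$ with finitely many pieces. Its speed is $\bl_k(x)+O(\delta)$. Two $k$-characteristics which meet coincide afterwards.

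We now define functions $\varphi_k$ which are constant along $k$-characteristics.
\begin{itemize}
\item If the $k$-characteristic from $\mathsf P$ ends at $(T,x)$, we set $\varphi_k(\mathsf P)=\Phi_k(x)$. Since $T\le\tau$, this covers the entry wall and the fronts emitted from it.
\item Let $\varphi_k^{in}(t)$ be the value of $\varphi_k$ at the entry wall at time $t$. If a fan of the mode $k$ is emitted there at that time, we take instead the mean of the values of $\varphi_k$ on its fronts, weighted by their strengths.
\item If the $j$-characteristic from $\mathsf P$ reaches the exit wall at a time $t<T$, we set
\begin{equation}\label{eq:dual}
\varphi_j(\mathsf P)=\vs_j\sum_kR_{kj}\vs_k\varphi_k^{in}(t).
\end{equation}
\end{itemize}

\begin{lemm}\label{lem:phi}
We have
\begin{equation}\label{eq:phibound}
|\varphi_k(t,x)|\le e^{-\omega''(T-t)}w_k(x)+C\delta.
\end{equation}
Moreover $\varphi_k$ is a linear combination of indicator functions, whose number and coefficients are bounded independently of $\eps$. Inside the side, each of the corresponding sets is bounded by at most one polygonal curve $x=\chi(t)$, and
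\begin{equation}\label{eq:slope}
|\dot\chi(t)-\lambda_k(u^\eps(t,\chi(t)^\pm))|\le C\eps\qquad\text{for a.e. }t.
\end{equation}
\end{lemm}
\begin{proof}\leavevmode
\begin{itemize}
\item By the first relation of \eqref{eq:weights}, $e^{\omega''t}w_k(x)$ varies by $O(\delta)$ along a $k$-characteristic. This gives \eqref{eq:phibound} when the characteristic ends at time $T$, and the same bound for $\varphi_k^{in}$. The other case then follows from \eqref{eq:dual} and the second relation of \eqref{eq:weights}.
\item Characteristics do not cross. So the endpoints of those issued from the entry wall are ordered by starting time, and each jump of $\Phi_k$ separates the fronts of at most one emitted fan. Hence $\varphi_k^{in}$ is piecewise constant, with a number of pieces (intervals or points) bounded in terms of $\Phi$ only.

The possible endpoints form an arc, made of the exit wall and the segment $t=T$. We have just seen that $\varphi_k$ is a step function of the endpoint, with boundedly many pieces. It is thus a combination of indicators of sets $D$, each consisting of the points whose endpoint lies in an initial part of the arc.
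\item A characteristic lies entirely in $D$ or entirely outside. So characteristics do not cross the polygonal boundary of $D$, which is a graph $x=\chi(t)$ because they are ordered. Each piece of $\chi$ is either a characteristic inside a constant state, or lies on a front of the family of $k$. In the second case, characteristics cannot enter that front from both sides, which excludes shocks of strength larger than $C\eps$. Rarefaction fronts have strength $O(\eps)$, and $\lambda_k$ does not jump across a contact discontinuity. Replacing $\xi$ by $x$ costs $O(\eps)$, and \eqref{eq:slope} follows.\qedhere
\end{itemize}
\end{proof}

The next lemma is the cancellation announced in Section 2. Its constant does not depend on the oscillations of $\varphi_i$. We write $x_F(t)$ and $\sigma^F$ for the position and the strength of a physical front $F$.

\begin{lemm}\label{lem:cancel}
Let $i,j$ be modes of different families on the same side. Let $c$ be a smooth function, vanishing within distance $r$ of the walls, with $|c|\le C$ and $|c'|\le C/r$. Then
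$$\Big|\int_0^T\sum_Fc(x_F)\,\varphi_i(t,x_F)\,\sigma_j^F\,dt\Big|\le C\Big(\frac{m_T}r+\delta^2\Big)+o(1).$$
\end{lemm}
\begin{proof}
Put $\tilde l=c\,l_j/(\bl_j-\bl_i)$, and consider
$$I(t)=\int\varphi_i\,\tilde l\,(u^\eps-\bu)\,dx,\qquad W=\tilde l\,\big\{f(u^\eps)-f(\bu)-\lambda_i(u^\eps)(u^\eps-\bu)\big\}.$$
The large shock does not meet the support of $c$. We integrate \eqref{eq:residual} against $\tilde l$ between consecutive discontinuity curves $\chi$ of $\varphi_i$, and use \eqref{eq:slope}. Denoting by $\Delta_\chi$ and $\Delta_F$ the jumps in $x$, we get for almost every $t$
$$\dot I=\int\varphi_i\big\{\tilde l'(f(u^\eps)-f(\bu))+\tilde l\,(g(x,u^\eps)-\bg)\big\}dx+\sum_\chi(\Delta_\chi\varphi_i)\,W(t,\chi^+)+o(1).$$
Both $I$ and the integral on the right are bounded by $Cm_T/r+o(1)$. Since $\varphi_iW$ has compact support in $x$,
$$\sum_\chi(\Delta_\chi\varphi_i)\,W(t,\chi^+)=-\int\varphi_i\,\partial_xW\,dx-\sum_{\text{all fronts}}\varphi_i(t,x_F^-)\,\Delta_FW,$$
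where $\partial_xW$ is the derivative between fronts. Now $W=\mathcal W(x,z^\eps)$, with $\mathcal W(x,0)=0$ and
$$D_z\mathcal W(x,0)=\tilde l\,(A-\bl_i)Z=c\,\ell_j.$$
Therefore $|\partial_xW|\le C|z^\eps|/r$, and this term is again bounded by $Cm_T/r+o(1)$. By \eqref{eq:wave}, $\Delta_FW=c(x_F)\sigma_j^F+O(\delta|\sigma^F|)$ at a physical front. Non-physical fronts contribute $o(1)$. For almost every $t$, $\varphi_i$ is continuous across the fronts of the family of $j$. We conclude by integrating over $(0,T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:damp}]
The quantity
$$J(t)=\sum_F\sum_k\varphi_k(t,x_F(t))\,\sigma_k^F,$$
summed over physical fronts, is constant between events. We examine its end values and its jumps.
\begin{itemize}
\item By \eqref{eq:wave} and the choice of the jumps of $\Phi_k$,
$$J(T^-)=\sum_k\int\Phi_k\,\ell_k\partial_xz(T)+O(\delta^2)+o(1).$$
Since $u_0$ is compatible, the waves emitted by the walls at $t=0$ are $o(1)$. The other initial waves come from increments of $z_0$ over disjoint intervals of length at most $\eps$. So \eqref{eq:wave} and \eqref{eq:phibound} give
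$$J(0^+)\le e^{-\omega''T}\Vc(u_0)+C\delta^2+o(1).$$

\item Consider an event (E1) at $\mathsf P$. If a front of the family of $k$ arrives, at most one leaves, and $\varphi_k=\varphi_k(\mathsf P)$ on all of them. If none arrives, the outgoing strength in this family is $O(|\sigma||\sigma'|)$. By Lemma~\ref{lem:lax}, $|\Delta J|$ is at most $C$ times the size of the event. These events contribute $O(\delta^2)$.

\item At an event (E3) with emission, $\Delta J=\sum_k\varphi_k^{in}\tilde\sigma_k-\sum_j\varphi_j(\mathsf P)\sigma_j$. This is $O(\delta|\sigma|)$ by Lemma~\ref{lem:wall} and \eqref{eq:dual}. Deleted fronts have total strength $o(1)$. These events contribute $O(\delta^2)+o(1)$.

\item At (E4), $|\Delta J|\le C(|\Delta h|+|\Delta\beta_*|)$. Since $\bu$ is a weak solution on $(0,L)$, \eqref{eq:residual} gives
$$\frac d{dt}\Oc(u^\eps)=\int_0^L\big\{K'(f(u^\eps)-f(\bu))+K(g(x,u^\eps)-\bg)\big\}dx+O(\eps).$$
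Hence $\sum|\Delta h|\le Cm_T+o(1)$. Next, cut $[0,T]$ into $O(1/r)$ intervals of length at most $r$. On each of them $\int|s|\le|\int s|+r\operatorname{osc}s$, and $|\int s|\le Cm_T+o(1)$ by \eqref{eq:equiv}. As $\TV s\le C\delta$,
$$\sum|\Delta\beta_*|\le\int_0^T|s|\,dt+o(1)\le C\Big(\frac{m_T}r+r\delta\Big)+o(1).$$

\item At (E2) the new waves have strength less than $\eps$, so there is no fan, and $\Delta J=\sum_i\varphi_i(\mathsf P)(\tilde\sigma_i-\sigma_i)$. Let $H_{ij}(x)$ be the sum of $\varphi_i(\mathsf P)\sigma_j$ over the fronts arriving at a point $\mathsf P$ of the segment $(0,T)\times\{x\}$. By Lemma~\ref{lem:interface} and \eqref{eq:activity}, these events contribute
\begin{equation}\label{eq:source}
\sum_{i,j}\vs_j\sum_{\text{interfaces }x_*}\eps\,\Gamma_{ij}(x_*)H_{ij}(x_*)+O(\delta^2)+o(1).
\end{equation}
Indeed, fronts of generation $G$ do not change $J$, and their share in the sum is $O(2^{-G}\delta)$. Only modes $i,j$ of different families occur in \eqref{eq:source}.

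Lemma~\ref{lem:cross} gives $|H_{ij}|\le C\delta$. Let $\vartheta$ be a cutoff which vanishes within distance $r$ of the walls and equals $1$ beyond distance $2r$, with $|\vartheta'|\le C/r$. Replacing $\Gamma_{ij}$ by $\vartheta\Gamma_{ij}$ in \eqref{eq:source} costs $O(r\delta)$.

On the support of $\vartheta$, the total variation of $H_{ij}$ is bounded independently of $\eps$. By Lemma~\ref{lem:phi}, it is enough to check this when $\varphi_i$ is the indicator of a set bounded by one curve $\chi$. Then $H_{ij}$ changes only at the abscissas of three kinds of points.
\begin{itemize}
\item At an event off $\chi$, it changes by at most $C$ times the size.
\item At the ends of the fronts on $t=0$ and $t=T$, it changes by $O(\delta)$ in all.
\item At points of $\chi$, it changes by at most twice the arriving and leaving strengths of the family of $j$. This is $O(\delta)$ in all, by Lemma~\ref{lem:cross}.
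\end{itemize}
So, up to $o(1)$, we may replace each Riemann sum by
$$\vs_j\int\vartheta\Gamma_{ij}H_{ij}\,dx=\int_0^T\sum_F(\vartheta\Gamma_{ij})(x_F)\,\dot x_F\,\varphi_i(t,x_F)\,\sigma_j^F\,dt.$$
Here $\dot x_F=\bl_j(x_F)+O(\delta)$. Lemma~\ref{lem:cancel} with $c=\vartheta\Gamma_{ij}\bl_j$ bounds this integral by $C(m_T/r+\delta^2)+o(1)$.
\end{itemize}
We add these estimates, let $\eps\to0$, and then take the supremum over $\Phi$:
$$\Vc(u(T))\le e^{-\omega''T}\Vc(u_0)+C\Big(\delta^2+r\delta+\frac{m_T}r\Big).$$
Since $m_T\le C\delta$, we may choose $r=C_0\delta+r_0\sqrt{m_T/\delta}$ with a small constant $r_0$. This gives the result.
\end{proof}

\section{Asymptotic stabilization}\label{sec:stab}

We now take the kernel $K$ of Proposition~\ref{prop:lin} in the Appendix. Starting from $t_0=0$, we solve \eqref{eq:closed} on $[t_\nu,t_\nu+\tau]$ by Proposition~\ref{prop:exist}, choose $t_{\nu+1}\in[t_\nu+\tau/2,t_\nu+\tau]$ such that $u(t_{\nu+1})$ is compatible, and restart from there. We go on as long as $N(u(t_\nu))\le\delta_1$. Any entropy solution obtained in this way is called a \emph{constructed solution}. It satisfies
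\begin{equation}\label{eq:crude}
N(u(t))+|\dot\beta(t)|+\operatorname{Lip}(u;[0,t];L^1)\le Ce^{Ct}N(u_0).
\end{equation}
In particular its lifespan tends to infinity as $N(u_0)\to0$. We set $\Ec=\Vc+m$, which is comparable to $N$, and $\Ec_\nu=\Ec(u(t_\nu))$.

\begin{lemm}\label{lem:step}
If $u(t_\nu)$ is compatible and $\Ec_\nu$ is small enough, then
$$\Ec_{\nu+1}\le e^{-\omega'(t_{\nu+1}-t_\nu)}\Ec_\nu+C\int_{t_\nu}^{t_{\nu+1}}m(u(t))\,dt.$$
\end{lemm}
\begin{proof}
We apply Proposition~\ref{prop:damp} from the time $t_\nu$, with $T=t_{\nu+1}-t_\nu$ and $\delta=N(u(t_\nu))$. The function $m(u(t))$ is bounded by $C\delta$ and is $C\delta$-Lipschitz, so $m_T^2\le C\delta\int m$. Hence
$$m_T+\sqrt{\delta m_T}\le C\delta^{3/4}\Big(\int m\Big)^{1/4}.$$
Since $e^{-\omega'T}-e^{-\omega''T}$ has a positive lower bound on $[\tau/2,\tau]$, Young's inequality gives the result.
\end{proof}

\begin{lemm}\label{lem:weak}
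There is a constant $C_1$ with the following property. For every $S>0$, each constructed solution with $N(u_0)$ small enough, depending on $S$, satisfies
$$\int_0^Se^{\omega't}m(u(t))\,dt\le C_1N(u_0).$$
\end{lemm}
\begin{proof}
Take constructed solutions $u^\iota$ with $0<\delta_\iota=N(u_0^\iota)\to0$. It is enough to show that, along a subsequence, $\delta_\iota^{-1}\int_0^Se^{\omega't}m(u^\iota)dt$ has a limit bounded independently of $S$ and of the sequence.
\begin{itemize}
\item Let $v^\iota=(u^\iota-\bu_\pm)/\delta_\iota$ on each side of $\beta^\iota$, and $\psi^\iota=(\beta^\iota-\alpha)/\delta_\iota$. By \eqref{eq:crude} we may assume that $(v^\iota,\psi^\iota)$ converges to some $X=(v,\psi)$ in $L^2\times\R$, locally uniformly in time, with $\|X(t)\|\le Ce^{Ct}$. We may also assume that the traces of $v^\iota$ at $0$ and $L$ converge weakly to functions $v^0,v^L$ obeying the same bound.

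Between $\alpha$ and $\beta^\iota$, the states $u^\iota$ and $\bu$ are on opposite branches, and $f(u^\iota)-f(\bu)=O(\delta_\iota)$. Denoting by $\mathbf d$ the Dirac mass at $\alpha$, we deduce
$$\frac{u^\iota-\bu}{\delta_\iota}\rightharpoonup v-\psi[\bu]\mathbf d,\qquad
\frac{f(u^\iota)-f(\bu)}{\delta_\iota}\to Av,\qquad
\frac{g(x,u^\iota)-\bg}{\delta_\iota}\rightharpoonup Bv-\psi[\bg]\mathbf d,$$
and $m(u^\iota)/\delta_\iota\to\|v\|_{L^1}+|[\bu]|\,|\psi|$. Passing to the limit in the weak formulation up to the boundary, we get
$$\partial_tv+\partial_x(Av)-Bv=(\dot\psi[\bu]-\psi[\bg])\mathbf d,$$
with boundary values $v^0,v^L$. In the notation of the Appendix, the boundary conditions become $(Db_0v^0,Db_Lv^L)=\Kc X$.

\item We argue as in the proof of the Gearhart--Pr\"uss theorem \cite{Pruss}. Let $\theta(t)$ be smooth, equal to $0$ near $0$ and to $1$ for $t\ge1$. Let $\hat X(\zeta)$ and $\hat Y(\zeta)$ be the Laplace transforms of $\theta X$ and $\dot\theta X$. For large $\Re\zeta$, the equations above say that
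$$\hat X\in\Dc,\qquad(\zeta-\Ac)\hat X=\hat Y,\qquad\Bc\hat X=\Kc\hat X.$$
Since $\dot\theta X$ is supported in $[0,1]$, $\hat Y$ belongs to the $\Hc$-valued Hardy space $H^2$ of the half-plane $\Re\zeta>-\omega''$, with norm at most $C$. By Proposition~\ref{prop:lin}, $\hat X$ extends to a function with the same properties. The Paley--Wiener theorem gives $\int_0^\infty e^{2\omega''t}\|X(t)\|^2dt\le C$. As $\omega'<\omega''$, the Cauchy--Schwarz inequality ends the proof.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $u_0$ is compatible. Given $S$, if $\Ec_0$ is small enough, \eqref{eq:crude} allows us to apply Lemma~\ref{lem:step} up to time $S$. With Lemma~\ref{lem:weak} we get, for $t_\nu\le S$,
$$e^{\omega't_\nu}\Ec_\nu\le\Ec_0+C\int_0^Se^{\omega't}m(u(t))\,dt\le C_2\Ec_0,$$
where $C_2$ does not depend on $S$. We fix $S>2\tau$ with $C_2e^{-\omega'(S-\tau)}\le e^{-\omega S}$. Some $t_\nu$ lies in $[S-\tau,S]$, and for it $\Ec_\nu\le e^{-\omega t_\nu}\Ec_0$.

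The state $u(t_\nu)$ is compatible and $\Ec_\nu\le\Ec_0$, so the argument can be repeated from $t_\nu$, indefinitely. The solution is therefore global, and \eqref{eq:crude} gives \eqref{eq:decay} at the intermediate times. If $u_0$ is not compatible, we use \eqref{eq:crude} on $[0,t_1]$ and start from $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nozzle}]
The speeds are $v-c$, $v$, $v+c$, and (H1), (H2), (H4) hold with $p=1$. By continuity of $\varrho$, it remains to check (H3) and $\varrho(0)<1$. In this proof hats denote first order perturbations, $M=v/c$, and $1,2,3$ are the modes of the subsonic side. The mode $2$ has $\hat P=\hat v=0$. If $P_1,P_3$ are the pressures carried by the acoustic modes, then
$$\hat P=P_1+P_3,\qquad\rho c\,\hat v=P_3-P_1.$$
\begin{itemize}
\item Keep the upstream state fixed, with subscript $0$, and vary the speed $s$ of the shock. With $M_0=(v_0-s)/c_0$, the downstream state $u_+(s)$ satisfies the classical relations
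$$P=P_0+\frac{2\rho_0c_0^2}{\gamma+1}(M_0^2-1),\qquad v=v_0-\frac{2c_0}{\gamma+1}\Big(M_0-\frac1{M_0}\Big).$$
The Rankine--Hugoniot relation gives $A(\alpha^+)u_+'(0)=[\bu]$. Using $\rho_0v_0=\rho v$, we see that the vector $u_+'(0)$ has $\hat P\ne0$ and
$$\rho c\,\hat v=-\theta\hat P,\qquad\theta=\frac{1+M_0^{-2}}{2M}.$$
So its component $P_1=(1+\theta)\hat P/2$ is not zero, which is (H3). Moreover $P_3/P_1=(1-\theta)/(1+\theta)$.

With $y=M_0^{-2}\in(0,1)$, the Mach number behind the stationary shock satisfies $M^2=(2y+\gamma-1)/(2\gamma-(\gamma-1)y)$. Hence
$$1+y-2M^2=\frac{(1-y)(2+(\gamma-1)y)}{2\gamma-(\gamma-1)y}>0.$$
Thus $M<\theta<1/M$, that is
\begin{equation}\label{eq:refl}
|P_3/P_1|<(1-M)/(1+M)\qquad\text{at }x=\alpha^+.
\end{equation}

\item We compute the normalization \eqref{eq:norm}. The steady entropy is constant on $(\alpha,L)$, so the perturbations with $y_2=0$ form a closed subsystem, and we may work in it. Let $\Psi=(v\hat v+\hat P/\rho,\ a(v\hat\rho+\rho\hat v))$ be the perturbations of the Bernoulli function and of the mass flux. The subsystem is
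$$\partial_t\Psi+\mathsf S\mathsf J\,\partial_x\Psi=0,\qquad
\mathsf S=\begin{pmatrix}c^2/(a\rho)&v\\v&a\rho\end{pmatrix},\quad
\mathsf J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
If $e$ is a right eigenvector of $\mathsf{SJ}$, then $e^T\mathsf J$ is a left one. So \eqref{eq:norm} says that $e^T\mathsf Je$ is constant in $x$. For the acoustic modes, $e^T\mathsf Je=\pm2a\hat P^2(1\pm M)^2/(\rho c)$. We may therefore take
$$|\hat P|=\frac{\sqrt{\rho c/a}}{1-M}\ \text{ for }r_1,\qquad |\hat P|=\frac{\sqrt{\rho c/a}}{1+M}\ \text{ for }r_3.$$

\item With this choice, \eqref{eq:refl} reads $|R_{31}|<1$. At $x=L$, the condition $P_1+P_3=0$ gives $R_{12}=0$ and $|R_{13}|=(1-M(L))/(1+M(L))<1$. The rows of $R$ corresponding to the supersonic modes are zero. The only cycle of reflections is thus $1\to3\to1$, and $\varrho(0)^2=|R_{13}R_{31}|<1$.\qedhere
\end{itemize}
\end{proof}

The first step also proves (H3) for a reacting polytropic gas, as announced in Remark~\ref{rem:main}. Indeed the mass fraction of reactant is continuous across the shock, and its mode has $\hat P=\hat v=0$.

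\appendix
\section{A result on the linearized system}\label{app}

Let $\Hc=L^2(0,L;\C^n)\times\C$. Let $\Dc$ be the space of those $X=(v,\psi)\in\Hc$ such that $v$ is $H^1$ on each side of $\alpha$ and
$$[Av]+\psi[\bg]=s(X)[\bu]\qquad\text{for some }s(X)\in\C.$$
Taking derivatives on each side, we define
$$\Ac X=\big(Bv-(Av)',\,s(X)\big),\qquad\Bc X=\big(Db_0v(0),Db_Lv(L)\big),$$
and, for a kernel $K$,
\begin{equation}\label{eq:K}
\Kc X=\int_0^LKv\,dx-\psi K(\alpha)[\bu].
\end{equation}

\begin{prop}\label{prop:lin}
Suppose that $\varrho(\omega'')<1$. There is a real kernel $K\in C_c^\infty$, with $\Oc_0\equiv0$ or with $\Oc_L\equiv0$ as we choose, which has the following property. For $\Re\zeta\ge-\omega''$ and $Y\in\Hc$, the problem
$$(\zeta-\Ac)X=Y,\qquad\Bc X=\Kc X$$
has a unique solution $X\in\Dc$. It is holomorphic in $\zeta$, and $\|X\|\le C\|Y\|$ uniformly in $\zeta$.
\end{prop}

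The proof follows the classical scheme of moving finitely many eigenvalues \cite{Triggiani,BT}.

\begin{proof}
Throughout, $\Re\zeta\ge-\omega''$ and $Y=(Y_1,Y_2)=(\zeta-\Ac)X$.
\begin{itemize}
\item \emph{Step 1.} The equation $(\zeta-\Ac)X=Y$ consists of a regular linear differential equation for $v$ on each side, and of the jump condition
$$[Av]=(\zeta\psi-Y_2)[\bu]-\psi[\bg].$$
So it has exactly one solution for each value of $(v(0),\psi)\in\C^{n+1}$, and likewise for each value of $(v(L),\psi)$. There are $n+1$ boundary conditions. Hence, for any bounded $\Kc_1:\Hc\to\C^{n+1}$, the map $(\zeta-\Ac,\Bc-\Kc_1):\Dc\to\Hc\times\C^{n+1}$ is bijective as soon as it is injective. Its inverse is then holomorphic in $\zeta$.

\item \emph{Step 2.} We show that for $|\zeta|$ large,
\begin{equation}\label{eq:res}
\|X\|\le C\big(\|(\zeta-\Ac)X\|+|\Bc X-\Kc_1X|\big)\qquad\text{for all }X\in\Dc,
\end{equation}
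first with $\Kc_1=0$. Let $\Lambda=\operatorname{diag}(\bl_k)$. By \eqref{eq:diag}, $y'=(-\zeta\Lambda^{-1}+\Gamma)y+O(|Y_1|)$. Put $\Sigma_{ij}=\Gamma_{ij}/(\bl_j^{-1}-\bl_i^{-1})$ for different families, and $\Sigma_{ij}=0$ otherwise. Then $\Gamma=\Sigma\Lambda^{-1}-\Lambda^{-1}\Sigma$, so $\tilde y=(I+\Sigma/\zeta)y$ satisfies
$$\tilde y'=-\zeta\Lambda^{-1}\tilde y+O(|Y_1|+|y|/|\zeta|).$$
Set $\mathsf e=\|Y\|+|\Bc X|+\|y\|_\infty/|\zeta|$. Integrating each component from its entry wall, we obtain
$$\|y_k\|_\infty\le e^{\omega''T_k}|y_k(x_k^{in})|+C\mathsf e.$$
From $\zeta\psi=Y_2+s(X)$ we get $|\psi|\le C\mathsf e$. The conditions at the walls then give $y_k(x_k^{in})=\sum_jR_{kj}y_j(x_j^{out})+O(\mathsf e)$. So the vector $\mathsf y=(|y_k(x_k^{in})|)_k$ satisfies $\mathsf y\le\mathsf M\mathsf y+C\mathsf e$ componentwise, with the matrix $\mathsf M$ of Section~\ref{sec:char}. Since $(I-\mathsf M)^{-1}$ has nonnegative entries, $\|y\|_\infty+|\psi|\le C\mathsf e$. For large $|\zeta|$ the last term of $\mathsf e$ is absorbed, and \eqref{eq:res} follows.

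\item \emph{Step 3.} Maps of the form \eqref{eq:K} are dense among the real bounded maps $\Hc\to\C^{n+1}$. Indeed $K(\alpha)[\bu]$ can be given any value by a change of $K$ which is small in $L^2$. For such a map, an integration by parts gives
$$\Kc\Ac X=\int_0^L(K'A+KB)v\,dx-\psi K(\alpha)[\bg],$$
so $|\zeta|\,|\Kc X|\le C_K(\|X\|+\|Y\|)$. By density, for any real bounded $\Kc_1$ and any $\epsilon>0$, we have $|\Kc_1X|\le\epsilon(\|X\|+\|Y\|)$ when $|\zeta|$ is large. So \eqref{eq:res} holds for this $\Kc_1$ and large $|\zeta|$.

Suppose moreover that the problem $\Ac X=\zeta X$, $\Bc X=\Kc_1X$ has no nonzero solution with $\Re\zeta\ge-\omega''$. Then, by Step 1 and compactness, \eqref{eq:res} holds uniformly on the whole closed half-plane.

\item \emph{Step 4.} We construct such a $\Kc_1$ with values in $\mathcal U=\{0\}\times\C^p$; the other end is treated in the same way. Let $\Ac_0$ be the restriction of $\Ac$ to $\ker\Bc$. By Steps 1 and 2 it has compact resolvent, and finitely many eigenvalues with $\Re\zeta\ge-\omega''$. Let $\Pi$ be the corresponding Riesz projection, which is real and of finite rank. The map $\Pi\Ac-\Ac_0\Pi$ vanishes on $\ker\Bc$, and $\Bc$ is onto. So there is a real linear map $\Xi:\C^{n+1}\to\Pi\Hc$ with
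$$\Pi\Ac X=\Ac_0\Pi X+\Xi\Bc X\qquad\text{for all }X\in\Dc.$$

Let $\phi$ be a linear form on $\Pi\Hc$ with $\phi\Ac_0=\zeta\phi$ and $\phi\Xi=0$ on $\mathcal U$. Then $\phi\Pi(\zeta-\Ac)X=0$ whenever $v(0)=0$. By Step 1, these $(\zeta-\Ac)X$ fill $\Hc$, so $\phi=0$. This is the Hautus condition: the finite-dimensional pair $(\Ac_0|_{\Pi\Hc},\Xi|_{\mathcal U})$ is controllable. The pole-shifting theorem \cite[Chapter 5]{Sontag} gives a real map $\mathsf F:\Pi\Hc\to\mathcal U$ such that the eigenvalues of $\Ac_0+\Xi\mathsf F$ on $\Pi\Hc$ have real part less than $-\omega''$.

Take $\Kc_1=\mathsf F\Pi$, and suppose that $\Ac X=\zeta X$ and $\Bc X=\Kc_1X$. Then $\zeta\Pi X=(\Ac_0+\Xi\mathsf F)\Pi X$, so $\Pi X=0$. Hence $\Bc X=0$ and $\Ac_0X=\zeta X$, which forces $X=\Pi X=0$.

\item \emph{Step 5.} By Steps 3 and 4, \eqref{eq:res} holds for $\Kc_1$ on the closed half-plane, with some constant $C$. Choose $\Kc$ of the form \eqref{eq:K}, with values in $\mathcal U$ and $\|\Kc-\Kc_1\|\le1/(2C)$. Then \eqref{eq:res} holds for $\Kc$ with constant $2C$, and Step 1 ends the proof.\qedhere
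\end{itemize}
\end{proof}

\end{document}
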